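\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pd}{\partial}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\title{A short proof of the characterization of radial Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ostermann's theorem that the $W^{k,p}$-norm of a radial function is equivalent to a weighted Sobolev norm of its profile, for all dimensions $d\geq 2$, all orders $k$ and all $1\leq p<\infty$. One inequality follows by differentiating in a single complex direction, the other from Taylor's formula in the variable $|x|^{2}$. As an application, we describe the Sobolev norms of corotational maps for all such $p$.
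\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq 2$ and $k\geq 0$ be integers, let $1\leq p<\infty$, and write $\BB^{d}_{r}$ for the open ball in $\RR^{d}$ with centre $0$ and radius $r>0$. We are concerned with the \emph{Sobolev norm} and the \emph{homogeneous Sobolev norm}
\begin{equation*}
\| \varphi \|_{W^{k,p}(\BB^{d}_{r})} = \Big( \sum_{|\alpha| \leq k} \| \pd^{\alpha} \varphi \|_{L^{p}(\BB^{d}_{r})}^{p} \Big)^{\frac{1}{p}} \,, \qquad
\| \varphi \|_{\dot{W}^{k,p}(\RR^{d})} = \Big( \sum_{|\alpha| = k} \| \pd^{\alpha} \varphi \|_{L^{p}(\RR^{d})}^{p} \Big)^{\frac{1}{p}} \,.
\end{equation*}
The first is taken on the space $C^{\infty}_{\mathrm{rad}}(\overline{\BB^{d}_{r}})$ of smooth rotation invariant functions on the closed ball, the second on the space $C^{\infty}_{\mathrm{c,rad}}(\RR^{d})$ of smooth rotation invariant functions with compact support. Completing these spaces gives the \emph{radial Sobolev spaces} $W^{k,p}_{\mathrm{rad}}(\BB^{d}_{r})$ and $\dot{W}^{k,p}_{\mathrm{rad}}(\RR^{d})$. Let $C^{\infty}_{\mathrm{ev}}([0,r])$ consist of the restrictions to $[0,r]$ of smooth even functions on $[-r,r]$. By a result of H.~Whitney \cite{Whitney}, which is reproved in Lemma~\ref{Profiles}, each $\varphi\in C^{\infty}_{\mathrm{rad}}(\overline{\BB^{d}_{r}})$ has \emph{profiles} $f_{\varphi}\in C^{\infty}_{\mathrm{ev}}([0,r])$ and $\widetilde{f}_{\varphi}\in C^{\infty}([0,r^{2}])$ with
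\begin{equation*}
\varphi(x) = f_{\varphi}(|x|) = \widetilde{f}_{\varphi}(|x|^{2}) \,,
\end{equation*}
and likewise on $\RR^{d}$. One would like to read off the Sobolev norms of $\varphi$ from these functions of one variable.
\par\medskip
The study of radial Sobolev functions goes back to W.~Strauss \cite{Strauss}. W.~Sickel, L.~Skrzypczak and J.~Vyb\'{\i}ral \cite{SSV} described the profiles for even $k$ and $p>1$ by powers of the radial Laplacian, and D.~G.~de Figueiredo, E.~M.~dos Santos and O.~H.~Miyagaki \cite{FSM} described them on balls when $(k-1)p<d$. The general case was settled by M.~Ostermann \cite{Ostermann}. His proof starts from the expansion of all partial derivatives of a radial function due to R.~Lyons and K.~Zumbrun \cite{LZ}. For the lower bound on the Sobolev norm, he inverts this expansion by showing that a certain Gram matrix is nonsingular. For the upper bound, he iterates a weighted Hardy inequality and controls the resulting boundary terms by a second inequality. Recently, Z.~Mihula and J.~Vyb\'{\i}ral \cite{MV} found an exact formula for the Frobenius norm of $\nabla^{k}\varphi$ as a sum of squares, which they verify by an induction on explicit coefficients. It gives a different equivalent norm, from which they recover Ostermann's with three further lemmas.
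\par\medskip
Here we prove Ostermann's results without an expansion of the partial derivatives, a linear system, combinatorial identities or boundary estimates. The tools are the rules of differentiation, Taylor's formula, Minkowski's integral inequality and the equivalence of norms in finite dimensions. We do not recover the exact formula of \cite{MV}, which is of independent interest.

\subsection{Equivalent norms for radial functions}
For $f\in C^{\infty}_{\mathrm{ev}}([0,r])$, put $(Df)(\rho) = \rho^{-1}f'(\rho)$. The main theorem is \cite[Theorem 1.1]{Ostermann}, supplemented by the last sentence of part (1), which the proof gives at no extra cost.
\begin{theorem}
\label{THMnorm}
Let $d\geq 2$ and $k\geq 0$ be integers, $1\leq p<\infty$ and $r>0$.
\begin{enumerate}[itemsep=1em,topsep=1em]
\item For all $\varphi\in C^{\infty}_{\mathrm{rad}}(\overline{\BB^{d}_{r}})$,
\begin{equation*}
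\| \varphi \|_{W^{k,p}(\BB^{d}_{r})} \simeq \sum_{j=0}^{k} \Big\| (\,.\,)^{\frac{d-1}{p}+j} D^{j} f_{\varphi} \Big\|_{L^{p}(0,r)} \simeq \sum_{j=0}^{k} \Big\| (\,.\,)^{\frac{d-2}{2p}+\frac{j}{2}} \widetilde{f}_{\varphi}^{(j)} \Big\|_{L^{p}(0,r^{2})} \,.
\end{equation*}
The terms with $0<j<k$ may be omitted from both sums.
\item For all $\varphi\in C^{\infty}_{\mathrm{c,rad}}(\RR^{d})$,
\begin{equation*}
\| \varphi \|_{\dot{W}^{k,p}(\RR^{d})} \simeq \Big\| (\,.\,)^{\frac{d-1}{p}+k} D^{k} f_{\varphi} \Big\|_{L^{p}(0,\infty)} \simeq \Big\| (\,.\,)^{\frac{d-2}{2p}+\frac{k}{2}} \widetilde{f}_{\varphi}^{(k)} \Big\|_{L^{p}(0,\infty)} \,.
\end{equation*}
\end{enumerate}
\end{theorem}
To pass from norms to spaces, set $w_{j}(s) = s^{\frac{d-2+pj}{2}}$. Let $W^{k,p}\big((0,r^{2}),w\big)$ be the completion of $C^{\infty}([0,r^{2}])$ and $\dot{W}^{k,p}\big((0,\infty),w_{k}\big)$ that of $C^{\infty}_{\mathrm{c}}([0,\infty))$ under the respective norms
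\begin{equation*}
\Big( \sum_{j=0}^{k} \int_{0}^{r^{2}} |g^{(j)}(s)|^{p} w_{j}(s) \dd s \Big)^{\frac{1}{p}}
\qquad\text{and}\qquad
\Big( \int_{0}^{\infty} |g^{(k)}(s)|^{p} w_{k}(s) \dd s \Big)^{\frac{1}{p}} \,.
\end{equation*}
Then \cite[Theorem 1.2]{Ostermann} reads as follows.
\begin{theorem}
\label{THMspace}
For $d,k,p,r$ as above, the maps $\tr: \varphi\mapsto\widetilde{f}_{\varphi}$ and $\ext: g\mapsto g(|\,.\,|^{2})$ extend to mutually inverse bounded linear operators between $W^{k,p}_{\mathrm{rad}}(\BB^{d}_{r})$ and $W^{k,p}\big((0,r^{2}),w\big)$, and also between $\dot{W}^{k,p}_{\mathrm{rad}}(\RR^{d})$ and $\dot{W}^{k,p}\big((0,\infty),w_{k}\big)$.
\end{theorem}
The proof rests on two observations. First, the operator $(\pd_{1}+\ii\pd_{2})^{j}$ isolates the $j$-th derivative of $\widetilde{f}_{\varphi}$, which gives the lower bound. Second, Taylor's formula for $\widetilde{f}_{\varphi}$ at the \emph{outer} endpoint writes $\varphi$ as a polynomial plus an integral of $\widetilde{f}_{\varphi}^{(k)}$ against a kernel that is a polynomial in $x$. Scaling bounds all derivatives of this kernel at once, which gives the upper bound.
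\par\medskip
The ingredients are classical, and our contribution is to combine them for this purpose. The first observation is a special case of E.~W.~Hobson's formula for harmonic polynomials \cite{Hobson} and of the formula in \cite{LZ}. In the plane, complex derivatives were applied to Sobolev norms of angular Fourier modes by M.~Costabel, M.~Dauge and J.-Q.~Hu \cite{CDH} and by M.~D.~Groves and D.~J.~Hill \cite{GH}. Superpositions of truncated powers are familiar from R.~E.~Williamson's work \cite{Williamson}, and splitting off a Taylor polynomial is a standard device in Sobolev spaces, see e.g.\ \cite{DS}. Like \cite{Ostermann}, we need a Hardy-type inequality, but only once and without boundary terms.

\subsection{Application to corotational maps}
A \emph{corotational map} with profile $f$ is a map of the form $F(x) = x f(|x|)$. Its $W^{k,p}$-norm is the $\ell^{p}$-sum of the norms of its components, and $H^{k} = W^{k,2}$. Such a map is the gradient of a radial function, so Theorem~\ref{THMnorm} applies to it.
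\begin{theorem}
\label{THMcorot}
For $d,k,p,r$ as above and all $F(x) = x f(|x|)$ with $f\in C^{\infty}_{\mathrm{ev}}([0,r])$,
\begin{equation*}
\| F \|_{W^{k,p}(\BB^{d}_{r})} \simeq \sum_{j=0}^{k} \Big\| (\,.\,)^{\frac{d-1}{p}+j+1} D^{j} f \Big\|_{L^{p}(0,r)} \,.
\end{equation*}
In particular, $\| F \|_{H^{k}(\BB^{d}_{r})} \simeq \| f(|\,.\,|) \|_{H^{k}(\BB^{d+2}_{r})}$.
\end{theorem}
\begin{remark}
The last assertion is \cite[Theorem 1.3]{Ostermann}. For $k<\frac{d}{2}+2$ it was obtained earlier by I.~Glogi\'{c} \cite{Glogic}.
\end{remark}

\subsection{Notation}
Functions are complex-valued, $\ii$ is the imaginary unit and $|S^{d-1}|$ is the area of the unit sphere. We use multi-index notation, and $(\,.\,)^{a}$ stands for the function $\rho\mapsto\rho^{a}$. We write $A\lesssim B$ if $A\leq CB$ with a constant $C$ that depends only on $d,k,p$ and, in statements on a fixed ball, on $r$. The relation $A\simeq B$ means $A\lesssim B\lesssim A$.

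\section{Smooth radial functions}
\subsection{Radial profiles}
For completeness, we first prove Whitney's result \cite{Whitney}.
\begin{lemma}
\label{Profiles}
Let $f\in C^{\infty}_{\mathrm{ev}}([0,r])$ and $\widetilde{f}(s) = f(\sqrt{s})$. Then $\widetilde{f}\in C^{\infty}([0,r^{2}])$ and
\begin{equation}
\label{Dj}
(D^{j}f)(\rho) = 2^{j} \widetilde{f}^{(j)}(\rho^{2}) \,, \qquad j\geq 0 \,.
\end{equation}
The map $g\mapsto g(|\,.\,|^{2})$ is a bijection from $C^{\infty}([0,r^{2}])$ onto $C^{\infty}_{\mathrm{rad}}(\overline{\BB^{d}_{r}})$, and from $C^{\infty}_{\mathrm{c}}([0,\infty))$ onto $C^{\infty}_{\mathrm{c,rad}}(\RR^{d})$.
\end{lemma}
\begin{proof}
Since $f'(0)=0$, we have $(Df)(\rho) = \int_{0}^{1} f''(t\rho) \dd t$, which is again smooth and even. Hence so is every $D^{j}f$. The chain rule gives \eqref{Dj} for $\rho>0$, so all derivatives of $\widetilde{f}$ have limits at $0$ and $\widetilde{f}$ is smooth. The map $g\mapsto g(|\,.\,|^{2})$ is clearly well defined and injective. It is onto because $f_{\varphi}(\rho) = \varphi(\rho,0,\ldots,0)$ is smooth and even for each smooth radial $\varphi$.
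\end{proof}
From now on we abbreviate, for $\varphi\in C^{\infty}_{\mathrm{rad}}(\overline{\BB^{d}_{r}})$,
\begin{equation*}
g = \widetilde{f}_{\varphi} \,, \qquad G_{j}(x) = |x|^{j} g^{(j)}(|x|^{2}) \quad\text{for } x\in\BB^{d}_{r} \,,
\end{equation*}
and we extend $G_{j}$ by zero to $\RR^{d}$. Note that $G_{0}=\varphi$ on the ball. By \eqref{Dj} and polar coordinates,
\begin{equation}
\label{Polar}
\| G_{j} \|_{L^{p}(\BB^{d}_{r})}^{p} = \frac{|S^{d-1}|}{2^{jp}} \Big\| (\,.\,)^{\frac{d-1}{p}+j} D^{j} f_{\varphi} \Big\|_{L^{p}(0,r)}^{p} = \frac{|S^{d-1}|}{2} \Big\| (\,.\,)^{\frac{d-2}{2p}+\frac{j}{2}} \widetilde{f}_{\varphi}^{(j)} \Big\|_{L^{p}(0,r^{2})}^{p} \,.
\end{equation}
Our task is therefore to compare the derivatives of $\varphi$ with the functions $G_{j}$.

\subsection{Derivatives of radial functions}
The first lemma is where $d\geq 2$ is needed.
\begin{lemma}
\label{Null}
For each $j\geq 0$ there is a constant $c=c(d,j,p)>0$ such that
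\begin{equation*}
\| (\pd_{1}+\ii\pd_{2})^{j} \varphi \|_{L^{p}(\BB^{d}_{r})} = c \, \| G_{j} \|_{L^{p}(\BB^{d}_{r})}
\end{equation*}
for all $r>0$ and $\varphi\in C^{\infty}_{\mathrm{rad}}(\overline{\BB^{d}_{r}})$.
\end{lemma}
\begin{proof}
The operator $\pd_{1}+\ii\pd_{2}$ maps $|x|^{2}$ to $2(x_{1}+\ii x_{2})$ and annihilates $x_{1}+\ii x_{2}$. Thus
\begin{equation*}
(\pd_{1}+\ii\pd_{2})^{j} \varphi(x) = 2^{j} (x_{1}+\ii x_{2})^{j} g^{(j)}(|x|^{2}) \,.
\end{equation*}
Polar coordinates give the claim, with $c^{p}$ the mean of $|2(\omega_{1}+\ii\omega_{2})|^{jp}$ over $\omega\in S^{d-1}$.
\end{proof}
The second lemma bounds all derivatives up to order $k$ by $G_{k}$ alone, once a polynomial has been removed.
\begin{lemma}
\label{Taylor}
Let $k\geq 1$ and $\varphi\in C^{\infty}_{\mathrm{rad}}(\overline{\BB^{d}_{r}})$. Write $\varphi = P+\psi$, where
\begin{equation*}
P(x) = \sum_{j=0}^{k-1} \frac{g^{(j)}(r^{2})}{j!} (|x|^{2}-r^{2})^{j} \,.
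\end{equation*}
There is a constant $C=C(d,k)$ such that, for $|\alpha|\leq k$ and $0<|x|<r$,
\begin{equation*}
|\pd^{\alpha}\psi(x)| \leq C r^{k-|\alpha|} \Big( |G_{k}(x)| + \int_{1}^{\infty} |G_{k}(tx)| \frac{\dd t}{t} \Big) \,.
\end{equation*}
\end{lemma}
\begin{proof}
Taylor's formula for $g$ at the point $r^{2}$ reads
\begin{equation*}
\psi(x) = \int_{r^{2}}^{|x|^{2}} K(x,s) g^{(k)}(s) \dd s \,, \qquad K(x,s) = \frac{(|x|^{2}-s)^{k-1}}{(k-1)!} \,.
\end{equation*}
At $s=|x|^{2}$, the derivative $\pd_{x}^{\beta}K(x,s)$ is $0$ if $|\beta|<k-1$ and $(2x)^{\beta}$ if $|\beta|=k-1$, because a term in the product rule survives only if each of the $k-1$ factors $|x|^{2}-s$ is differentiated. So the variable limit of integration contributes only at the $k$-th differentiation, and
\begin{equation}
\label{Remainder}
\pd^{\alpha}\psi(x) = \int_{r^{2}}^{|x|^{2}} \pd_{x}^{\alpha}K(x,s) g^{(k)}(s) \dd s +
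\begin{cases}
0 & \text{if } |\alpha|<k \,, \\
(2x)^{\alpha} g^{(k)}(|x|^{2}) & \text{if } |\alpha|=k \,.
\end{cases}
\end{equation}
The last term is at most $2^{k}|G_{k}(x)|$ in modulus. Next, $K(x,s) = s^{k-1}K(x/\sqrt{s},1)$, and the derivatives of order at most $k$ of the polynomial $K(\,.\,,1)$ are bounded on the closed unit ball by some $M=M(d,k)$. Hence
\begin{equation*}
|\pd_{x}^{\alpha}K(x,s)| \leq M s^{k-1-\frac{|\alpha|}{2}} \leq M r^{k-|\alpha|} s^{\frac{k}{2}-1} \qquad\text{for } |x|^{2}\leq s\leq r^{2} \,.
\end{equation*}
Substituting $s=t^{2}|x|^{2}$, we bound the modulus of the integral in \eqref{Remainder} by
\begin{equation*}
M r^{k-|\alpha|} \int_{|x|^{2}}^{r^{2}} s^{\frac{k}{2}} |g^{(k)}(s)| \frac{\dd s}{s} = 2M r^{k-|\alpha|} \int_{1}^{\infty} |G_{k}(tx)| \frac{\dd t}{t} \,. \qedhere
\end{equation*}
\end{proof}

\section{A Hardy-type inequality}
The integral in Lemma~\ref{Taylor} is handled by a classical inequality, cf.\ \cite[Chapter IX]{HLP}. This is where $p<\infty$ is needed.
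\begin{lemma}
\label{Hardy}
If $1\leq p<\infty$ and $G\in L^{p}(\RR^{d})$, then
\begin{equation*}
\Big\| \int_{1}^{\infty} |G(t\,.\,)| \frac{\dd t}{t} \Big\|_{L^{p}(\RR^{d})} \leq \frac{p}{d} \, \| G \|_{L^{p}(\RR^{d})} \,.
\end{equation*}
\end{lemma}
\begin{proof}
Apply Minkowski's integral inequality, and use $\| G(t\,.\,) \|_{L^{p}(\RR^{d})} = t^{-\frac{d}{p}} \| G \|_{L^{p}(\RR^{d})}$ and $\int_{1}^{\infty} t^{-1-\frac{d}{p}} \dd t = \frac{p}{d}$.
\end{proof}

\section{Proof of the main results}
\begin{proof}[Proof of Theorem~\ref{THMnorm}]
The case $k=0$ is \eqref{Polar}, so let $k\geq 1$. We begin with part (1).
\par\medskip
``$\gtrsim$'': Since $(\pd_{1}+\ii\pd_{2})^{j}$ is a linear combination of derivatives of order $j$, Lemma~\ref{Null} gives
\begin{equation}
\label{Lower}
\| G_{j} \|_{L^{p}(\BB^{d}_{r})} \leq C(d,j,p) \sum_{|\alpha|=j} \| \pd^{\alpha}\varphi \|_{L^{p}(\BB^{d}_{r})} \,.
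\end{equation}
Hence $\sum_{j=0}^{k} \| G_{j} \|_{L^{p}(\BB^{d}_{r})} \lesssim \| \varphi \|_{W^{k,p}(\BB^{d}_{r})}$.
\par\medskip
``$\lesssim$'': Write $\varphi=P+\psi$ as in Lemma~\ref{Taylor}. Together with Lemma~\ref{Hardy}, that lemma yields
\begin{equation}
\label{Upper}
\| \pd^{\alpha}\psi \|_{L^{p}(\BB^{d}_{r})} \leq C(d,k,p) \, r^{k-|\alpha|} \| G_{k} \|_{L^{p}(\BB^{d}_{r})} \,, \qquad |\alpha|\leq k \,.
\end{equation}
All norms on the space of polynomials of degree at most $2k-2$ are equivalent, so
\begin{equation*}
\| P \|_{W^{k,p}(\BB^{d}_{r})} \lesssim \| P \|_{L^{p}(\BB^{d}_{r})} \leq \| \varphi \|_{L^{p}(\BB^{d}_{r})} + \| \psi \|_{L^{p}(\BB^{d}_{r})} \,.
\end{equation*}
Therefore
\begin{equation*}
\| \varphi \|_{W^{k,p}(\BB^{d}_{r})} \lesssim \| \varphi \|_{L^{p}(\BB^{d}_{r})} + \| \psi \|_{W^{k,p}(\BB^{d}_{r})} \lesssim \| G_{0} \|_{L^{p}(\BB^{d}_{r})} + \| G_{k} \|_{L^{p}(\BB^{d}_{r})} \,.
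\end{equation*}
By \eqref{Polar}, the two bounds prove part (1), with or without the terms $0<j<k$.
\par\medskip
For part (2), choose $r$ so large that $\BB^{d}_{r}$ contains the support of $\varphi$. Then $P=0$ and $\psi=\varphi$. The constants in \eqref{Lower} for $j=k$ and in \eqref{Upper} for $|\alpha|=k$ do not depend on $r$. Thus $\| \varphi \|_{\dot{W}^{k,p}(\RR^{d})} \simeq \| G_{k} \|_{L^{p}(\RR^{d})}$, and \eqref{Polar} finishes the proof.
\end{proof}
The remaining two theorems are now quick consequences.
\begin{proof}[Proof of Theorem~\ref{THMspace}]
In both cases, Lemma~\ref{Profiles} shows that $\tr$ and $\ext$ are mutually inverse linear maps between the spaces of smooth functions that are being completed. They are bounded by Theorem~\ref{THMnorm}, so they extend to the completions, where they remain inverse to each other by density.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{THMcorot}]
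With $\widetilde{f}$ as in Lemma~\ref{Profiles}, define
\begin{equation*}
g(u) = \frac{1}{2} \int_{r^{2}}^{u} \widetilde{f}(s) \dd s \,, \qquad \varphi(x) = g(|x|^{2}) \,.
\end{equation*}
Then $\nabla\varphi=F$, $Df_{\varphi}=f$ and $|G_{1}|=\frac{1}{2}|F|$. Since $g(r^{2})=0$, the estimate \eqref{Upper} with $k=1$ and $\alpha=0$ applies to $\psi=\varphi$ and gives
\begin{equation*}
\| \varphi \|_{L^{p}(\BB^{d}_{r})} = \| G_{0} \|_{L^{p}(\BB^{d}_{r})} \lesssim \| G_{1} \|_{L^{p}(\BB^{d}_{r})} \simeq \| F \|_{L^{p}(\BB^{d}_{r})} \,.
\end{equation*}
With Theorem~\ref{THMnorm} at order $k+1$, it follows that
\begin{equation*}
\| F \|_{W^{k,p}(\BB^{d}_{r})} \simeq \| \varphi \|_{W^{k+1,p}(\BB^{d}_{r})} \simeq \sum_{j=0}^{k} \| G_{j+1} \|_{L^{p}(\BB^{d}_{r})} \,.
\end{equation*}
This is the first assertion, by \eqref{Polar} and $D^{j+1}f_{\varphi}=D^{j}f$. For $p=2$ the exponent of the weight is $\frac{(d+2)-1}{2}+j$, so the second assertion follows from Theorem~\ref{THMnorm} in dimension $d+2$.
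\end{proof}

\begin{thebibliography}{99}

\bibitem{CDH}
M.~Costabel, M.~Dauge and J.-Q.~Hu, \emph{Characterization of Sobolev spaces by their Fourier coefficients in axisymmetric domains}, arXiv:2004.07216 (2020).

\bibitem{DS}
T.~Dupont and R.~Scott, \emph{Polynomial approximation of functions in Sobolev spaces}, Math. Comp. \textbf{34} (1980), 441--463.

\bibitem{FSM}
D.~G.~de Figueiredo, E.~M.~dos Santos and O.~H.~Miyagaki, \emph{Sobolev spaces of symmetric functions and applications}, J. Funct. Anal. \textbf{261} (2011), 3735--3770.

\bibitem{Glogic}
I.~Glogi\'{c}, \emph{Stable blowup for the supercritical hyperbolic Yang-Mills equations}, arXiv:2104.01839 (2021).

\bibitem{GH}
M.~D.~Groves and D.~J.~Hill, \emph{On function spaces for radial functions}, arXiv:2403.09372 (2024).

\bibitem{HLP}
G.~H.~Hardy, J.~E.~Littlewood and G.~P\'{o}lya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

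\bibitem{Hobson}
E.~W.~Hobson, \emph{The theory of spherical and ellipsoidal harmonics}, Cambridge University Press, 1931.

\bibitem{LZ}
R.~Lyons and K.~Zumbrun, \emph{Homogeneous partial derivatives of radial functions}, Proc. Amer. Math. Soc. \textbf{121} (1994), 315--316.

\bibitem{MV}
Z.~Mihula and J.~Vyb\'{\i}ral, \emph{Higher-order derivatives of radially symmetric functions}, arXiv:2608.20941 (2026).

\bibitem{Ostermann}
M.~Ostermann, \emph{A characterization of the subspace of radially symmetric functions in Sobolev spaces}, arXiv:2209.02286 (2022).

\bibitem{SSV}
W.~Sickel, L.~Skrzypczak and J.~Vyb\'{\i}ral, \emph{On the interplay of regularity and decay in case of radial functions I. Inhomogeneous spaces}, arXiv:1201.5007 (2012).

\bibitem{Strauss}
W.~A.~Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{Whitney}
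H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

\bibitem{Williamson}
R.~E.~Williamson, \emph{Multiply monotone functions and their Laplace transforms}, Duke Math. J. \textbf{23} (1956), 189--207.

\end{thebibliography}

\end{document}
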